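# Lazy Verification for Combinatorial Pure Exploration under Arbitrary Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pure exploration with $n$ stochastic arms and a family of feasible sets, each of size at most $k$. The goal is to find a best or nearly best feasible set with few samples. Chen, Gupta and Li (COLT 2016) showed that for matroids the factor $\ln n$ caused by a union bound over the arms can be avoided. They asked for extensions to paths, matchings, matroid intersection, approximation oracles and non-linear objectives.

We answer this question for every family. With probability $1-\delta$, we find an $\varepsilon$-optimal set with $O(n\varepsilon^{-2}\ln(k/\delta))$ samples, and a set within $\varepsilon k$ of the optimal value with $O(n\varepsilon^{-2}(1+\ln(1/\delta)/k))$ samples. Both bounds are optimal in the worst case, and the second is new even for matroids. We also extend their gap-dependent bound for exact identification to every family.

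## 1 Introduction

In the best arm problem, a learner samples $n$ unknown distributions, called arms, in order to find one whose mean is within $\varepsilon$ of the largest. Estimating every mean with total error probability $\delta$ takes $O(n\varepsilon^{-2}\ln(n/\delta))$ samples. Even-Dar et al. [8] showed that an adaptive learner can remove the $n$ from the logarithm.

Chen et al. [6] introduced *combinatorial pure exploration*, in which the answer is a member of a known family $\mathcal F$ of sets of arms. For example, the arms may be worker–job pairs of unknown productivity, and $\mathcal F$ the set of matchings. Or the arms may be the links of a network, and $\mathcal F$ the set of routes between two nodes.

More formally, let $U$ be a set of $n$ arms. Each pull of arm $e$ returns an independent sample from a distribution on $[0,1]$ with unknown mean $\mu_e$. Let $k\ge1$ be the largest size of a set in $\mathcal F$. A set $S$ has value $f_\mu(S)$, the basic case being the linear objective $\mu(S)=\sum_{e\in S}\mu_e$. We write $\mathrm{OPT}=\max_{S\in\mathcal F}f_\mu(S)$. Given $\varepsilon\in(0,1]$ and $\delta\in(0,1/2]$, we want one of the following with probability at least $1-\delta$.

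- An *$\varepsilon$-optimal* set, meaning a maximizer of $f_{\mu'}$ for some $\mu'$ with $\mu\le\mu'\le\mu+\varepsilon$. For a linear objective, this is a set that becomes optimal when $\varepsilon$ is added to each of its own arms.
- An *average-$\varepsilon$-optimal* set, meaning one of value at least $\mathrm{OPT}-\varepsilon k$.
- The optimal set itself.

Chen, Gupta and Li [4] studied these three goals for linear objectives on the bases of a matroid. Their algorithms rest on Karger's sampling and pruning method, which uses the exchange property. They asked for extensions to paths, matchings and matroid intersection, to NP-hard constraints, to non-linear functions of the means, and to objectives that depend on more than the means. They also left open the tight bound for the average goal on matroids.

**Our contributions.** We show that the matroid bounds need no structure in $\mathcal F$.

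First, for every family and every monotone objective, $O(n\varepsilon^{-2}\ln(k/\delta))$ pulls give an $\varepsilon$-optimal set (Theorem 6).

Second, for every family and every Lipschitz objective, $O(n\varepsilon^{-2}(1+\ln(1/\delta)/k))$ pulls give an average-$\varepsilon$-optimal set (Theorem 7). This extends to approximation oracles and to objectives that depend on the whole distributions (Theorem 8). Both algorithms make $O(n/k)$ calls to an offline oracle.

Third, for linear objectives we identify the optimal set with a gap-dependent number of pulls whose logarithmic factor involves $k$ and not $n$ (Theorem 13). For matroids this is the bound of [4]. That algorithm enumerates $\mathcal F$. An oracle-efficient version pays one additional term (Theorem 14).

Our method is to check only the arms of the currently best solution, with increasing precision. Each estimate receives a bonus that *grows* with its precision, and an arm's score is the smallest of its boosted estimates. An accurate check therefore changes no score, and the solution stands. Work is repeated only when a wrong estimate is exposed, and wrong estimates are rare enough to pay for it.

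**Related work.** When $\mathcal F$ consists of all $k$-subsets, $k\le n/2$, and $\varepsilon,\delta$ are small, the first two goals require $\Omega(n\varepsilon^{-2}\ln(k/\delta))$ pulls [11] and $\Omega(n\varepsilon^{-2}(1+\ln(1/\delta)/k))$ pulls [15], respectively. Theorems 6 and 7 are thus optimal in the worst case over families. For matroids, the bound of [4] for the average goal has the additional term
$$\varepsilon^{-2}(\ln\delta^{-1}+k)(\ln k\ln\ln k+\ln\delta^{-1}\ln\ln\delta^{-1}),$$
which Theorem 7 removes. Ranks above $n/2$ reduce to the other case by duality and a rescaling of $\varepsilon$.

For general families, uniform sampling attains the first two goals with an extra $\ln n$ and $\ln(en/k)$, respectively, added to our confidence factors. As observed in [4], the semi-bandit algorithm of Audibert et al. [1] attains the average goal *in expectation* with $O(n\varepsilon^{-2})$ pulls, for linear objectives. Ben-David and Sabato [2] give an efficient approximate algorithm with gap-dependent guarantees.

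For exact identification, Jiang et al. [10] improved the bound of [6] to $O(w^2\sum_e\Delta_e^{-2}(\ln(n/\delta)+\ln\ln\Delta_e^{-1}))$. The width $w$ and the gaps $\Delta_e$ are defined in Section 5. Theorem 13 replaces $n$ by $k$ here. The bounds of [3, 5, 9, 12] use other complexity measures and can be smaller than ours, for instance when feasible sets are far apart.

Our geometric schedule of accuracies follows median elimination [8]. Re-evaluating only the current leader is the idea of Minoux's lazy greedy algorithm [14].

**Structure.** Section 2 gives the definitions and the main algorithm. Section 3 analyzes its table of estimates. Section 4 treats the two approximate goals, Section 5 treats exact identification, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Objectives and oracles

An objective assigns a number $f_x(S)$ to each $x\in\mathbb R^U$ and $S\in\mathcal F$. It is *monotone* if $f_{x'}(S)\le f_x(S)$ whenever $x'\le x$ on $S$. It is *Lipschitz* if, for all $x,x',S$,
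$$f_x(S)-f_{x'}(S)\le\sum_{e\in S}(x_e-x'_e)^+. \tag{1}$$
Linear objectives are Lipschitz, and Lipschitz objectives are monotone. An objective defined on $[0,1]^U$ is extended by truncating coordinates, which preserves both properties. This covers shortest paths: take one minus the length of an edge as its reward, and $f_x(S)=\sum_{e\in S}(x_e-1)$.

Fix a linear order on $\mathcal F$. An *exact oracle* returns $\mathrm{opt}(x)$, the first maximizer of $f_x$. For $\alpha\in(0,1]$, an *$\alpha$-oracle* returns any $S\in\mathcal F$ with $f_x(S)\ge\alpha\max_{T\in\mathcal F} f_x(T)$.

**Lemma 1.** *Let the objective be monotone.*

*(a) If $x'\le x$ and $x'=x$ on $\mathrm{opt}(x)$, then $\mathrm{opt}(x')=\mathrm{opt}(x)$.*

*(b) If $e\in\mathrm{opt}(x)$ and $x'$ is obtained from $x$ by increasing coordinate $e$, then $e\in\mathrm{opt}(x')$.*

*Proof.* In (a), the value of $\mathrm{opt}(x)$ is unchanged and no value increases, so this set is still the first maximizer. In (b), if $e\notin\mathrm{opt}(x')$, then (a) with the two vectors exchanged gives $\mathrm{opt}(x)=\mathrm{opt}(x')$, a contradiction. ∎

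### 2.2 The lazy verification algorithm

The algorithm has parameters $\eta\in(0,1]$, $\lambda\ge4$ and $\theta\ge0$. Let $L\ge1$ be the least integer with $16^L>n/k$. For $0\le j\le L$, set
$$\eta_j=2^{-j}\eta,\qquad b_j=4\eta-3\eta_j,\qquad m_j=\lceil 8^j\lambda/(2\eta^2)\rceil .$$
Let $y_{e,j}$ be the average of $m_j$ fresh pulls of $e$. For the analysis, all these independent estimates are drawn in advance. The algorithm pays only for those it reveals.

An arm is at *level* $\ell$ if $y_{e,0},\dots,y_{e,\ell}$ have been revealed. Its *score* is then
$$x_e=\min_{j\le\ell}\,(y_{e,j}+b_j).$$
We write $z_e$ for the score that $e$ would have at level $L$. Thus $x\ge z$ at all times.

> **Algorithm 1: LAZY$(\eta,\lambda,\theta)$**
>
> 1. Bring every arm to level $0$.
> 2. Start an *attempt*: let $S$ be the oracle's answer on the current scores.
> 3. For $j=1,\dots,L$:
>    - raise every arm of $S$ that is at level $j-1$ to level $j$;
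>    - if this lowers the sum of the scores by more than $\theta\eta_j$, abandon the attempt and go to 2.
> 4. Return $S$.

Every abandoned attempt raises some arm, so the algorithm terminates.

## 3 The table of estimates

The results of this section do not depend on the family or the oracle. Define the *excess* of an estimate as
$$a_{e,j}=(|y_{e,j}-\mu_e|-\eta_j)^+ .$$

**Proposition 2.** *For every arm $e$,*
$$\mu_e-\max_j a_{e,j}\ \le\ z_e\ \le\ \mu_e+4\eta+a_{e,L}.$$
*Raising $e$ from level $j-1$ to level $j$ lowers its score by at most $a_{e,j-1}+a_{e,j}$.*

*Proof.* The two bounds on $z_e$ follow from $b_j\ge\eta_j$ and $b_L+\eta_L\le4\eta$.

At level $j-1$ the score is at most $\mu_e+\eta_{j-1}+b_{j-1}+a_{e,j-1}$. The new term in the minimum is at least $\mu_e-\eta_j+b_j-a_{e,j}$. Since $b_j-b_{j-1}=\eta_{j-1}+\eta_j$, the last claim follows. ∎

Since $\lambda\ge4$, $e^4\ge32$ and $2^j-1\ge j$, we have
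$$16^je^{-\lambda2^j}\le2^{-j}e^{-\lambda}. \tag{2}$$

**Proposition 3.** *We have $\Pr[a_{e,j}>0]\le2e^{-\lambda2^j}$. Moreover, for every fixed $V\subseteq U$,*
$$\Pr\Big[\sum_{e\in V}a_{e,j}/\eta_j>k+16^{-j}|V|\Big]\le e^{-\lambda2^jk}.$$

*Proof.* Put $\beta=\lambda2^j$, so that $2m_j\eta_j^2\ge\beta$. For $s\ge0$, Hoeffding's inequality gives
$$\Pr[a_{e,j}>s\eta_j]\le2e^{-\beta(1+s)^2}\le2e^{-\beta(1+2s)}.$$
The case $s=0$ is the first claim. Integrating the tail gives
$$\mathbb E\,e^{\beta a_{e,j}/\eta_j}\le1+\int_0^\infty2\beta e^{-\beta(1+s)}\,ds=1+2e^{-\beta}\le\exp(\beta16^{-j}),$$
where the last step uses (2). The second claim follows from independence and Markov's inequality. ∎

Let $R_j$ be the number of attempts abandoned at step $j$.

**Proposition 4.** *We have $k8^L\le8n$, and LAZY makes at most*
$$\frac{\lambda}{\eta^2}\Big(17n+2k\sum_{j=1}^L8^jR_j\Big)$$
*pulls.*

*Proof.* The first claim follows from $8^{L-1}\le16^{L-1}\le n/k$.

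We have $m_j\le8^j\lambda/\eta^2$. So level $0$ costs at most $n\lambda/\eta^2$, and an attempt that ends at step $j$ costs at most $2k8^j\lambda/\eta^2$. In particular, the successful attempt costs at most $16n\lambda/\eta^2$. ∎

## 4 Approximate identification

### 4.1 Finding an ε-optimal set

Here the oracle is exact and $\theta=0$. In the successful attempt no score changes, so $x=z$ on the returned set. By Lemma 1(a), LAZY returns $\mathrm{opt}(z)$.

It remains to study this offline optimum. Many arms may be underestimated by $z$, and the algorithm never learns which. The next lemma shows that these arms are unlikely to matter.

**Lemma 5.** *Let $z^+=\max(z,\mu)$ coordinatewise. With probability at least $1-4ke^{-\lambda}$, we have $z=z^+$ on $\mathrm{opt}(z^+)$.*

*Proof.* Let $B_e$ be the event $z_e<\mu_e$. By Propositions 2 and 3,
$$\Pr[B_e]\le\sum_j2e^{-\lambda2^j}\le4e^{-\lambda}.$$
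Let $C_e$ be the event that $e$ belongs to the oracle's answer on $z^+$ with coordinate $e$ replaced by $\mu_e$. It depends only on the other arms, so it is independent of $B_e$.

On $B_e$, the events $C_e$ and $e\in\mathrm{opt}(z^+)$ coincide. In general, $C_e$ implies $e\in\mathrm{opt}(z^+)$ by Lemma 1(b). Therefore
$$\sum_e\Pr[B_e,\ e\in\mathrm{opt}(z^+)]=\sum_e\Pr[B_e]\Pr[C_e]\le4e^{-\lambda}\,\mathbb E|\mathrm{opt}(z^+)|\le4ke^{-\lambda}. \qquad∎$$

**Theorem 6.** *For every family and every monotone objective, there is an algorithm that, with probability at least $1-\delta$, returns an $\varepsilon$-optimal set after $O(n\varepsilon^{-2}\ln(k/\delta))$ pulls and $O(n/k)$ calls to an exact oracle.*

*Proof.* Run LAZY with $\eta=\varepsilon/4$, $\lambda=4+\ln(k/\delta)$ and $\theta=0$. Let $N_j$ be the number of arms with $a_{e,j}>0$. By Proposition 3, Markov's inequality and (2), the inequalities
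$$N_j\le n/(k16^j)\qquad(0\le j\le L)$$
all hold except with probability at most $\sum_j2k16^je^{-\lambda2^j}\le4ke^{-\lambda}$. Assume that they hold, together with the conclusion of Lemma 5. The total failure probability is at most $8ke^{-\lambda}\le\delta$.

An attempt abandoned at step $j$ raises an arm with $a_{e,j-1}+a_{e,j}>0$ to level $j$. Each arm is raised to that level only once. Hence
$$R_j\le N_{j-1}+N_j\le17n/(k16^j).$$
This bounds the number of oracle calls, and Proposition 4 gives at most $51n\lambda/\eta^2$ pulls.

By Lemmas 5 and 1(a), the returned set is $S=\mathrm{opt}(z)=\mathrm{opt}(z^+)$. The choice of $L$ forces $N_L=0$, so $z^+\le\mu+\varepsilon$ by Proposition 2. Thus $S$ is optimal for the vector $\mu'=z^+$, which lies between $\mu$ and $\mu+\varepsilon$. ∎

### 4.2 Finding an average-ε-optimal set

**Theorem 7.** *For every family and every Lipschitz objective, there is an algorithm that, with probability at least $1-\delta$, returns a set $S$ with $f_\mu(S)\ge\alpha\,\mathrm{OPT}-\varepsilon k$ after*
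$$O\big(n\varepsilon^{-2}(1+\ln(1/\delta)/k)\big)$$
*pulls and $O(n/k)$ calls to an $\alpha$-oracle.*

*Proof.* Run LAZY with $\eta=\varepsilon/10$, $\lambda=4+\ln(1/\delta)/k$ and $\theta=k$. Fix an optimal set $S^*$, and let $A_j=\sum_{e\in U}a_{e,j}/\eta_j$. Apply Proposition 3 to $U$ and to $S^*$. Except with probability at most $4e^{-\lambda k}\le\delta$, for all $j$ we have
$$A_j\le k+16^{-j}n,\qquad\sum_{e\in S^*}a_{e,j}\le2k\eta_j. \tag{3}$$

An attempt abandoned at step $j$ lowers the scores by more than $k\eta_j$ in that step. By Proposition 2, the total decrease over all raises to level $j$ is at most $\eta_j(2A_{j-1}+A_j)$. Hence
$$kR_j\le3k+33\cdot16^{-j}n.$$
So $\sum_jR_j=O(n/k)$. Using $k8^L\le8n$, we also get $k\sum_j8^jR_j\le61n$. Proposition 4 gives at most $139n\lambda/\eta^2$ pulls.

Let $x$ be the scores at the start of the successful attempt. Since $x\ge z$, Proposition 2, (1) and (3) give
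$$f_x(S^*)\ge\mathrm{OPT}-\sum_{e\in S^*}\sum_ja_{e,j}\ge\mathrm{OPT}-4\eta k.$$
The attempt was not abandoned, so $\sum_{e\in S}(x_e-z_e)\le\sum_{j\ge1}k\eta_j\le\eta k$. Also $A_L\le2k$ and $\eta_L\le\eta/2$, so
$$\sum_{e\in S}(z_e-\mu_e)^+\le4\eta k+\eta_LA_L\le5\eta k.$$
Using (1) again,
$$f_\mu(S)\ge f_x(S)-6\eta k\ge\alpha f_x(S^*)-6\eta k\ge\alpha\,\mathrm{OPT}-10\eta k. \qquad∎$$

**Remark.** In both theorems the algorithm can stop when it exceeds the stated budget. The bounds on pulls and oracle calls then hold on every run.

### 4.3 Objectives that depend on the distributions

Suppose that the value of $S$ is $\mathbb E\,h_S((X_e)_{e\in S})$, where the $X_e$ are independent rewards. Assume that the known function $h_S$ is non-decreasing, and that changing one argument changes it by at most $1$. The oracle now takes one distribution per arm. Optimistic distribution functions, which we use below, appear in [7].

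**Theorem 8.** *Theorem 7 holds for these objectives.*

*Proof.* Replace the number $\mu_e$ by the function $\mu_e(s)=\Pr[X_e>s]$ on $[0,1)$, and replace $y_{e,j}$ by its empirical version. Take minima pointwise. Read $|\cdot|$ as the supremum norm, and measure $(x_e-x'_e)^+$ and the decrease of a score by their suprema over $s$. A score truncated to $[0,1]$ is the tail function of a distribution on $[0,1]$, which we give to the oracle.

Massart's inequality [13] states that an empirical tail function from $m$ samples has uniform error above $a$ with probability at most $2e^{-2ma^2}$. This is the only form in which we used Hoeffding's inequality. So Section 3 and the proof of Theorem 7 apply unchanged, provided that (1) holds.

To prove (1), change one arm at a time. Averaging over the other arms leaves a non-decreasing function $\varphi$ on $[0,1]$ with $\varphi(1)-\varphi(0)\le1$, and
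$$\mathbb E\varphi(X)=\varphi(0)+\int_0^1\Pr[\varphi(X)-\varphi(0)>v]\,dv.$$
Each event in the integral is empty or has the form $X>s$ or $X\ge s$. So replacing $x_e$ by $x'_e$ lowers its probability by at most $\sup_s(x_e(s)-x'_e(s))^+$. ∎

## 5 Exact identification

In this section the objective is linear and has a unique maximizer $S^*$. We delete arms that belong to every feasible set or to none, and let $n$ and $k$ refer to what remains. Write $\triangle$ for symmetric difference.

Call $T\in\mathcal F$ a *move* of $S$ if $\emptyset\ne T\triangle S\subseteq S\triangle S^*$. The *gap* of an arm is
$$\gamma_e=\min_{S\in\mathcal F:\ e\in S\triangle S^*}\ \ \max_{T\text{ a move of }S}\ \frac{\mu(T)-\mu(S)}{|T\triangle S|}.$$
Since $S^*$ is a move of every other feasible set, $0<\gamma_e\le1$. Put
$$g(\gamma)=\gamma^{-2}\big(\ln(k/\delta)+\ln\ln(4/\gamma)\big).$$

The gap used in [4, 6, 10] is $\Delta_e=\mu(S^*)-\max\{\mu(S):e\in S\triangle S^*\}$. The family has *width* at most $w$ if, for all $S,S'\in\mathcal F$ and $e\in S\triangle S'$, there is a set $D$ with $e\in D\subseteq S\triangle S'$ and $|D|\le w$ such that $S\triangle D$ and $S'\triangle D$ are feasible. The bases of a matroid have width $2$, by symmetric exchange.

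**Proposition 9.** *If the width is at most $w$, then $\gamma_e\ge\Delta_e/w$.*

*Proof.* Given $S$ with $e\in S\triangle S^*$, take $D$ for the pair $S,S^*$. Then $S\triangle D$ is a move of $S$, and
$$\mu(S\triangle D)-\mu(S)=\mu(S^*)-\mu(S^*\triangle D)\ge\Delta_e. \qquad∎$$

**Roadmap.** We run lazy verification in phases of increasing accuracy, until at most $2k$ candidate arms remain. A union bound over these is affordable. The new difficulty is that one overestimated arm can make many poor arms look useful. To limit this, whenever we work on an arm we give a small share of the effort to the arms selected with it.

### 5.1 Verification at several scales

Let $K=3k$. For $r\ge1$, set
$$\rho_r=2^{-r},\qquad\lambda_r=\ln(1000Kr^2/\delta),\qquad q_r=4^r\lceil\lambda_r\rceil,\qquad Q_r=q_1+\dots+q_r.$$
Then $\lambda_r>8$, $4q_r\le q_{r+1}\le8q_r$ and $Q_r\le2q_r$. Let $r(e)$ be the least $r$ with $10\rho_r<\gamma_e$, and put
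$$H=\sum_eq_{r(e)}=O\Big(\sum_eg(\gamma_e)\Big).$$

Each arm has a *credit*, initially $Q_1$. Its *index* $r_e$ is the largest $r$ such that $Q_r$ is at most its credit. When the index reaches $r$, we draw an estimate $y_{e,r}$ from $q_r$ fresh pulls. So the number of pulls never exceeds the total credit.

By Hoeffding's inequality, $\Pr[|y_{e,r}-\mu_e|>a\rho_r]\le2e^{-a^2\lambda_r}$. The pair $(e,r)$ is *faulty* if $|y_{e,r}-\mu_e|>\rho_r$.

In phase $t=1,2,\dots$, the score of $e$ is
$$x_e=\min_{r\le r_e}(y_{e,r}+b^t_r),\qquad b^t_r=\begin{cases}\rho_r&r\le t,\\4\rho_t-3\rho_r&r>t.\end{cases}$$
The computation in Proposition 2 gives three facts.

- **(F1)** If $e$ has no faulty pair, then $x_e\ge\mu_e$.
- **(F2)** If $(e,r_e)$ is not faulty, then $x_e\le\mu_e+4\rho_{\min(r_e,t)}$.
- **(F3)** If $x_e$ changes when the index passes from $r\ge t$ to $r+1$, then $(e,r)$ or $(e,r+1)$ is faulty.

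A set $S\in\mathcal F$ is *plausible* in phase $t$ if $x(T)-x(S)\le5\rho_t|T\triangle S|$ for all $T\in\mathcal F$. In particular, any maximizer of a vector between $x-5\rho_t$ and $x$ is plausible.

A *selector* is a deterministic rule that maps $(x,t)$ to a union $W$ of plausible sets with $|W|\le K$, together with a verdict, *stop* or *continue*. We give two selectors below.

> **Algorithm 2: phase $t$.** Repeat the following.
>
> 1. Compute $W$. Let $N_t$ be the number of arms of index at least $t$.
> 2. If every $e\in W$ has $r_e\ge t$ and $K64^{r_e-t}\ge N_t$, end the phase. Halt or begin phase $t+1$, according to the verdict.
> 3. Otherwise make a *step*: give credit $1$ to one arm of least index in $W$, and credit $1/K$ to every arm of $W$.

**Lemma 10.** *Suppose that $x\ge\mu$ on $S^*$.*

*(a) If $S$ is plausible and $x\le\mu+a$ on $S$, with $a\ge0$, then $\gamma_e\le a+5\rho_t$ for all $e\in S\triangle S^*$.*

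*(b) If $x\le\mu+5\rho_t$ on every plausible set, then $S^*$ is plausible.*

*Proof.* (a) If $T$ is a move of $S$, then $T\setminus S\subseteq S^*$. Hence
$$\mu(T)-\mu(S)\le x(T)-x(S)+a|S\setminus T|\le(5\rho_t+a)|T\triangle S|.$$

(b) Obtain $x'$ from $x$ by subtracting $5\rho_t$ outside $S^*$, and let $T$ maximize $x'$. Then $T$ is plausible, so $x'\le\mu$ on $T\setminus S^*$. It follows that $0\le x'(T)-x'(S^*)\le\mu(T)-\mu(S^*)$. Thus $T=S^*$. ∎

**Lemma 11.** *There is an event $\mathcal E$, of probability at least $1-0.009\delta$, on which $x\ge\mu$ on $S^*$ at all times, and $x\le\mu+5\rho_t$ on $W$ at the end of each phase $t$.*

*Proof.* The probability that an arm of $S^*$ has a faulty pair is at most $k\sum_r2e^{-\lambda_r}\le0.002\delta$. Outside this event, (F1) gives the first claim.

We also require that, for all $t\ge1$ and $j\ge0$, the first $K64^j$ estimates drawn with index $t+j$ have error at most $\rho_t=2^j\rho_{t+j}$. Each estimate uses fresh pulls, so this fails with probability at most
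$$\sum_{t,j}2K64^je^{-4^j\lambda_t}\le\sum_t4Ke^{-\lambda_t}\le0.007\delta.$$
At the end of phase $t$, an arm $e\in W$ of index $t+j$ is among the first $N_t\le K64^j$ arms to reach that index. Hence $x_e\le y_{e,t+j}+4\rho_t\le\mu_e+5\rho_t$. ∎

**Lemma 12.** *Let $t^*$ be a fixed integer such that, on $\mathcal E$, no phase after $t^*$ begins. Put $H'=H+kq_{t^*}$. Then, with probability at least $1-0.969\delta$, the event $\mathcal E$ holds and Algorithm 2 halts after $O(H')$ pulls.*

*Proof.* Let $B=40000H'$, and consider the run up to its first $B$ steps. The total credit is at most $nq_1+2B\le3B$.

Let $X$ be the sum of $q_r$ over the faulty pairs $(e,r)$ drawn in this period, including the initial ones. Given the past, each new pair is faulty with probability at most $2\delta/(1000K)$. So $\mathbb EX\le6\delta B/(1000K)$. By Markov's inequality,
$$KX\le B/160$$
except with probability at most $0.96\delta$. Assume this and $\mathcal E$. We divide the steps into three types, writing $s$ for the least index in $W$ at the start of a step.

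*Type 1: $s<t$, and $(e,r_e)$ is faulty for some $e\in W$.* This arm receives credit at least $1/K$. So a faulty pair $(e,r)$ accounts for at most $Kq_{r+1}\le8Kq_r$ steps. There are at most $8KX$ steps of this type.

*Type 2: $s<t$, and $(e,r_e)$ is faulty for no $e\in W$.* By (F2), $x\le\mu+4\rho_s$ on $W$. The arm $e$ that receives the unit credit lies in a plausible set contained in $W$. By Lemma 10(a), either $e\in S^*$, or $\gamma_e\le9\rho_s$ and hence $s<r(e)$. The number of these steps is therefore at most
$$kQ_{t^*}+\sum_eQ_{r(e)}\le2H'.$$

*Type 3: $s\ge t$.* Split each phase into maximal *runs* of consecutive steps that start with the same scores, and hence with the same $W$. The steps of type 3 form a final segment of a run.

Consider a run that has such steps, and let $s$ be the least index in $W$ at its last step. Every step of the run gave a unit credit to an arm of $W$ of index at most $s$. So the run has at most $KQ_{s+1}\le16Kq_s$ steps.

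Suppose that the last step changes a score. Then some $e\in W$ passed from an index $r\ge s$ to $r+1$. By (F3), one of $(e,r)$ and $(e,r+1)$ is faulty, and we charge the run to that pair. Each pair is charged at most twice, so these runs contain at most $32KX$ steps.

Otherwise the run is the last one of its phase in the period considered. The test in line 2 failed before its last step, so $K64^{s-t}<N_t$. Also $N_tq_t\le3B$. Hence
$$q_s\le8^{s-t}q_t\le q_t\sqrt{N_t/K}\le\sqrt{3Bq_t/K}.$$
Summing over $t\le t^*$, these runs contain at most
$$\sum_{t\le t^*}16\sqrt{3BKq_t}\le32\sqrt{3BKq_{t^*}}\le96\sqrt{BH'}=0.48B$$
steps.

In total there are at most $40KX+2H'+0.48B<B$ steps. So the algorithm halts within the period, after at most $3B$ pulls. ∎

### 5.2 The bound for arbitrary families

**Theorem 13.** *For every family, there is an algorithm that, with probability at least $1-\delta$, returns $S^*$ after*
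$$O\Big(\sum_e\gamma_e^{-2}\big(\ln(k/\delta)+\ln\ln(4/\gamma_e)\big)\Big)$$
*pulls. If the width is at most $w$, then $\gamma_e$ may be replaced by $\Delta_e/w$.*

*Proof.* The selector adds plausible sets to $W$ in a fixed order, until $|W|>2k$ or none is left. Its verdict is *stop* if and only if $|W|\le2k$.

Let $t^*\ge1$ be least such that at most $k$ arms have $r(e)>t^*$. Then $kq_{t^*}\le H$. Indeed, if $t^*>1$ then more than $k$ arms have $r(e)\ge t^*$, and if $t^*=1$ we use $k\le n$.

Assume $\mathcal E$. If phase $t$ ends with *continue*, then $W$ has more than $k$ arms outside $S^*$. By Lemma 10(a), each has $\gamma_e\le10\rho_t$, that is, $r(e)>t$. Thus $t<t^*$, and Lemma 12 applies with $H'\le2H$.

When the algorithm halts, $W$ contains every plausible set. By Lemma 10(b), $S^*\subseteq W$.

We finish by elimination on the at most $2k$ arms of $W$, with a normalized comparison as in [3, 9]. Start with $\mathcal G=\{S\in\mathcal F:S\subseteq W\}$. An arm is *free* if the members of $\mathcal G$ disagree on it. In round $r=1,2,\dots$, do the following while a free arm exists.

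1. Estimate each free arm by the average $y_e$ of $q_r$ fresh pulls.
2. Say that $S\in\mathcal G$ *survives* if $y(T\setminus S)-y(S\setminus T)\le\rho_r|T\triangle S|$ for all $T\in\mathcal G$.
3. For each free arm on which all survivors agree, delete from $\mathcal G$ the sets that disagree with them on that arm.

Except with probability at most $2k\sum_r2e^{-\lambda_r}\le0.003\delta$, every estimate in every round $r$ has error at most $\rho_r$. In that case $S^*$ always survives.

The family $\mathcal G$ is always obtained from $\mathcal F$ by fixing the membership of some arms. So it contains every move of each of its members. For a survivor $S$ and a move $T$ of $S$, we therefore have $\mu(T)-\mu(S)\le2\rho_r|T\triangle S|$.

Consequently, $e$ remains free after round $r$ only if $\gamma_e\le2\rho_r$, which implies $r<r(e)$. The elimination ends with $\mathcal G=\{S^*\}$ after at most $\sum_eQ_{r(e)}\le2H$ pulls. The total failure probability is below $\delta$.

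The last claim follows from Proposition 9, since $g$ is decreasing. ∎

### 5.3 An oracle-efficient version

**Theorem 14.** *Let $\gamma_{\min}=\min_e\gamma_e$. For every family, there is an algorithm that, with probability at least $1-\delta$, returns $S^*$ after*
$$O\Big(\sum_eg(\gamma_e)+k\,g(\gamma_{\min})\Big)$$
*pulls. It accesses $\mathcal F$ only through an exact oracle, and the same bound holds for the number of oracle calls.*

*Proof.* The selector computes $I=\mathrm{opt}(x)$ and $T=\mathrm{opt}(x')$, where $x'=x-5\rho_t\mathbf 1_I$. Both sets are plausible. It returns $W=I\cup T$, and its verdict is *stop* if and only if $T=I$. The algorithm then outputs $I$.

Assume $\mathcal E$, and consider the end of a phase $t$. If $T=I$, then $I$ maximizes $x'$, while $x'\le\mu$ on $I$ and $x'\ge\mu$ on $S^*\setminus I$. Hence $\mu(I)\ge\mu(S^*)$, and $I=S^*$.

If $T\ne I$, one of these sets differs from $S^*$. Lemma 10(a) then gives $\gamma_{\min}\le10\rho_t$. So Lemma 12 applies with $t^*=\max_er(e)$, and $q_{t^*}=O(g(\gamma_{\min}))$.

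The selector makes two oracle calls per step or phase, which proves the last claim. ∎

## 6 Conclusion

We have shown that the sample bounds known for pure exploration on matroids extend to every family of feasible sets. For the two approximate goals, the bounds are optimal in the worst case, need only an offline oracle, and allow non-linear objectives.

For exact identification, we do not claim optimality on every instance. It would be interesting to combine our method with the bounds of [3, 5, 12], which exploit large distances between feasible sets. We also do not know whether an oracle-efficient algorithm can avoid the term $k\,g(\gamma_{\min})$ in Theorem 14.

## References

[1] J.-Y. Audibert, S. Bubeck, G. Lugosi. Regret in online combinatorial optimization. *Mathematics of Operations Research*, 2014.

[2] N. Ben-David, S. Sabato. A fast algorithm for PAC combinatorial pure exploration. arXiv:2112.04197.

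[3] T. Cao, A. Krishnamurthy. Disagreement-based combinatorial pure exploration: sample complexity bounds and an efficient algorithm. arXiv:1711.08018.

[4] L. Chen, A. Gupta, J. Li. Pure exploration of multi-armed bandit under matroid constraints. COLT 2016. arXiv:1605.07162.

[5] L. Chen, A. Gupta, J. Li, M. Qiao, R. Wang. Nearly optimal sampling algorithms for combinatorial pure exploration. COLT 2017. arXiv:1706.01081.

[6] S. Chen, T. Lin, I. King, M. R. Lyu, W. Chen. Combinatorial pure exploration of multi-armed bandits. NIPS 2014.

[7] W. Chen, W. Hu, F. Li, J. Li, Y. Liu, P. Lu. Combinatorial multi-armed bandit with general reward functions. NIPS 2016.

[8] E. Even-Dar, S. Mannor, Y. Mansour. PAC bounds for multi-armed bandit and Markov decision processes. COLT 2002.

[9] V. Gabillon, A. Lazaric, M. Ghavamzadeh, R. Ortner, P. Bartlett. Improved learning complexity in combinatorial pure exploration bandits. AISTATS 2016.

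[10] H. Jiang, J. Li, M. Qiao. Practical algorithms for best-K identification in multi-armed bandits. arXiv:1705.06894.

[11] S. Kalyanakrishnan, A. Tewari, P. Auer, P. Stone. PAC subset selection in stochastic multi-armed bandits. ICML 2012.

[12] J. Katz-Samuels, L. Jain, Z. Karnin, K. Jamieson. An empirical process approach to the union bound: practical algorithms for combinatorial and linear bandits. arXiv:2006.11685.

[13] P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability*, 1990.

[14] M. Minoux. Accelerated greedy algorithms for maximizing submodular set functions. In *Optimization Techniques*, Springer, 1978.

[15] Y. Zhou, X. Chen, J. Li. Optimal PAC multiple arm identification with applications to crowdsourcing. ICML 2014.
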